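\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate}

\def\Bcal{\mathcal{B}}
\def\Ccal{\mathcal{C}}
\def\Dcal{\mathcal{D}}
\def\Mcal{\mathcal{M}}
\def\Ncal{\mathcal{N}}
\def\Rcal{\mathcal{R}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\dist{\mathrm{dist}}
\def\Fr{\mathrm{Fr}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE A short construction of complete embedded\\[1mm] complex curves in convex domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.5cm}

\begin{quote}
{\small
\noindent {\bf Abstract}\hspace*{0.1cm} We give a short proof of the theorem of Alarc\'on and L\'opez that every convex domain of $\CC^2$ contains a complete properly embedded complex curve. The curve is a component of a level set of a series of exponentials of affine functions. The proof uses only elementary convexity, compactness, and Sard's theorem.

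\vspace*{0.1cm}

\noindent{\bf Keywords}\hspace*{0.1cm} Complex curves, convex domains, completeness, Yang's problem.

\vspace*{0.1cm}

\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 32H02, 32B15, 52A20.
}
\end{quote}

\section{Introduction}\label{sec:intro}

An arc $\gamma\colon[0,1[\,\to W$ in a manifold $W$ is {\em divergent} if, for each compact set $K\subset W$, it stays outside $K$ from some time on. A holomorphic immersion $X\colon\Mcal\to\CC^n$ is {\em complete} if it sends the divergent arcs of $\Mcal$ to arcs of infinite Euclidean length. A connected complex submanifold of a domain $\Bcal\subset\CC^n$ is {\em properly embedded} in $\Bcal$ if it is a closed subset of $\Bcal$.

Yang \cite{Yang} asked in 1977 whether a complete complex submanifold of $\CC^n$ can be bounded. Jones \cite{Jones} found complete bounded discs, immersed in $\CC^2$ and embedded in $\CC^3$. Embedded curves in $\CC^2$ came more than thirty years later, with the following theorem.

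\begin{thm}[Alarc\'on and L\'opez \cite{AL}]\label{th:main}
For every convex domain $\Bcal\subset\CC^2$ there are an open Riemann surface $\Mcal$ and a complete proper holomorphic embedding $\Mcal\to\Bcal$.
\end{thm}

The purpose of this paper is to give an elementary proof of Theorem \ref{th:main}. No boundedness, smoothness, or strict convexity is assumed of $\Bcal$, and the same argument gives hypersurfaces in convex domains of $\CC^n$ for all $n\geq 2$. The proof is contained in Sections \ref{sec:prelim}--\ref{sec:slicing}. In Section \ref{sec:approx} we also recover the more precise form \cite[Theorem 3.1]{AL}, in which the complete curve approximates a given compact one.

Several proofs are known; see \cite{Survey} for a survey. The original one enlarges a compact curve infinitely many times. At each step the curve is stretched, by Runge--Mergelyan approximation, along a net of thin slabs tangent to a convex hypersurface, and its double points are then removed. Globevnik \cite{G1,G2} had the idea of taking instead a level set of a holomorphic function which is unbounded on all divergent arcs of finite length. He obtained the function from Runge's theorem and a {\em labyrinth}, that is, a family of obstacles which a divergent arc can avoid only by being infinitely long. Alarc\'on, Globevnik, and L\'opez \cite{AGL} found a much simpler labyrinth in the ball. They distribute a net on the sphere into well separated families, whose number is independent of the mesh, and show that crossing a shell of width $\delta$ then costs a length of order $\sqrt\delta$. Labyrinths are carried over to other domains either by a proper holomorphic embedding into a Euclidean space \cite{G2,Al}, or by localizing at the boundary and patching, as done by Charpentier and Kosi\'nski \cite{CK1}. The shortest earlier route to Theorem \ref{th:main} that we know consists of the labyrinth of \cite{AGL}, one of these transfers, and an induction based on Runge or Oka--Weil approximation.

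Our proof needs no separated nets, no rates, no transfer from the ball, and no approximation theorem. It runs as follows. Fix a strongly convex exhaustion function $\varphi$ of $\Bcal$. By compactness alone, real hyperplanes $\{\lambda_j=0\}$ can be chosen which slice $\Bcal$ into convex cells $C_j$ so small that $\varphi-\lambda_j$ is $1$-Lipschitz on $C_j$ (Lemma \ref{lem:slicing}). Write $\lambda_j=\Re L_j$ with $L_j$ complex affine. If the numbers $t_j$ grow fast enough, the function
\[
f=\sum_j 2^{-j}e^{t_jL_j}
\]
has modulus larger than $j$ on $C_j$, except in the slab $\{0\leq\lambda_j<2^{-j}\}$. Along an arc on which $f$ is bounded, $\varphi$ can therefore increase by at most the length of the arc plus a constant. So the level sets of $f$ are complete.

Several ingredients are borrowed. The passage to level sets, and the use of a series in which each term is negligible on the earlier obstacles and dominant on its own, come from \cite{G1}, which builds on Globevnik and Stout \cite{GS}. Gaps of summable widths also appear in \cite{G1}. Trapping the curve in thin, nearly tangent slabs, and comparing an arc with a polygon that uses each slab once, are ideas from \cite[Sec.\ 4.1]{AL}. Removing small slices from a convex set one after another is a familiar device in Banach space theory; see for instance \cite[Sec.\ 4]{DG}. What appears to be new is Lemma \ref{lem:slicing} and its use in place of the quantitative geometry of tangent nets and labyrinths.

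We claim novelty only for the proof. Functions with wilder boundary behavior than ours exist on all pseudoconvex domains \cite{G2,CK2}. As in Theorem \ref{th:main} itself, the topology of the curve is left free, so the results with prescribed topology in \cite{AGL} and \cite[Theorem 1.4]{AL} are outside our scope.

\section{Preliminaries}\label{sec:prelim}

The symbols $\langle\cdot,\cdot\rangle$, $\|\cdot\|$, and $\nabla$ refer to the real Euclidean structure of $\CC^n\cong\RR^{2n}$, and $\NN=\{1,2,\ldots\}$. Arcs are only assumed to be continuous, and the length $\ell(\gamma)$ of an arc $\gamma$ is the supremum of the lengths of its inscribed polygons. We write $\Fr A$ for the frontier of a set $A$, and $A\Subset B$ when $A$ is relatively compact in the open set $B$.

\subsection{Convex exhaustion functions}
The next lemma is standard.

\begin{lem}\label{lem:phi}
On every convex domain $\Bcal\subset\CC^n$ there is a $\Ccal^1$ function $\varphi\geq0$ such that $\{\varphi\leq c\}$ is compact for all $c\in\RR$ and
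\begin{equation}\label{eq:convex}
\varphi(z)\geq\varphi(p)+\langle\nabla\varphi(p),z-p\rangle+\|z-p\|^2\quad\text{for all $z,p\in\Bcal$.}
\end{equation}
\end{lem}

\begin{proof}
Exhaust $\Bcal$ by nonempty compact convex sets $K_1,K_2,\ldots$, each lying in the interior of the next. The function $\dist(z,K_k)^2$ is convex and of class $\Ccal^1$; its gradient is $2(z-\pi_k(z))$, where $\pi_k$ is the nearest point projection onto $K_k$. Take $a_k>0$ with $a_k\,\dist(z,K_k)^2\geq k$ outside $K_{k+1}$, and put
\[
\varphi(z):=\|z\|^2+\sum_{k\in\NN}a_k\,\dist(z,K_k)^2.
\]
The sum is locally finite in $\Bcal$, and $\{\varphi\leq c\}\subset K_{k+1}$ for $k>c$. Inequality \eqref{eq:convex} says that the convex function $\varphi-\|\cdot\|^2$ lies above its tangent planes.
\end{proof}

\section{Complete level curves in convex domains}\label{sec:theorem}

We shall obtain Theorem \ref{th:main} from the following statement about functions.

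\begin{thm}\label{th:function}
Let $\Bcal\subset\CC^n$ be a convex domain, let $K\subset\Bcal$ be compact, and let $h\colon\Bcal\to\CC$ be holomorphic.

Then, for any $\varepsilon>0$ there is a holomorphic function $f\colon\Bcal\to\CC$ such that:
\begin{enumerate}[\rm (i)]
\item $|f-h|<\varepsilon$ on $K$.
\item Every divergent arc in $\Bcal$ on which $f$ is bounded has infinite length.
\end{enumerate}
\end{thm}

The geometry needed for this is contained in one lemma, which is proved in Section \ref{sec:slicing}.

\begin{lem}[Slicing]\label{lem:slicing}
Let $\Bcal$ and $\varphi$ be as in Lemma \ref{lem:phi}. There are real affine functions $\lambda_j\colon\CC^n\to\RR$, $j\in\NN$, which, together with the (possibly empty) convex {\em cells}
\[
C_j:=\{z\in\Bcal\colon \lambda_j(z)\geq0,\ \text{and}\ \lambda_i(z)\leq0\ \text{for all $i>j$}\},
\]
have the following properties:
\begin{enumerate}[\rm (a)]
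\item On each compact subset of $\Bcal$, all but finitely many $\lambda_j$ are negative. In particular, such a subset meets only finitely many cells.
\item The cells are compact and cover $\Bcal$.
\item $\varphi(y)-\varphi(x)\leq\|y-x\|+\lambda_j(y)-\lambda_j(x)$ for all $x,y\in C_j$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:function}]
Take $\varphi$, $\lambda_j$, and $C_j$ from the two lemmas, and let $L_j\colon\CC^n\to\CC$ be a complex affine function with $\Re L_j=\lambda_j$. By (a), there is $m\in\NN$ such that $2^{-m}<\varepsilon$ and $\lambda_j<0$ on $K$ for all $j>m$.

\smallskip
\noindent$\bullet$ {\em The function.} Set $f_m:=h$ and define recursively
\[
f_j:=f_{j-1}+2^{-j}e^{t_jL_j},\quad j>m,
\]
where $t_j>0$ is so large that $|f_j|>j+1$ on $E_j:=C_j\cap\{\lambda_j\geq2^{-j}\}$. This is possible because $f_{j-1}$ is bounded on the compact set $E_j$, while the new term has modulus at least $2^{-j}\exp(2^{-j}t_j)$ there.

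Wherever $\lambda_j\leq0$, the new term has modulus at most $2^{-j}$. By (a), the sequence $f_j$ therefore converges uniformly on compact subsets of $\Bcal$ to a holomorphic function $f$. For the same reason $|f-h|\leq2^{-m}$ on $K$, which gives (i), and $|f-f_j|<1$ on $C_j$. Hence
\begin{equation}\label{eq:large}
|f|>j\quad\text{on $E_j$, for all $j>m$.}
\end{equation}

\noindent$\bullet$ {\em The length of an arc.} Let $\gamma\colon[0,1[\,\to\Bcal$ be divergent, and suppose that $|f\circ\gamma|\leq N$ for some integer $N\geq m$. After discarding an initial piece, we may assume that $\gamma$ misses the compact set $C_1\cup\cdots\cup C_N$. By \eqref{eq:large} it then misses every $E_j$, so $0\leq\lambda_j<2^{-j}$ at all points of $\gamma$ in $C_j$. Thus (c) gives
\begin{equation}\label{eq:step}
\varphi(y)-\varphi(x)\leq\|y-x\|+2^{-j}\quad\text{for any points $x,y$ of $\gamma$ in $C_j$.}
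\end{equation}

Put $s_0:=0$, and suppose that $s_k\in[0,1[$ has been defined. The cells form a locally finite closed cover of $\Bcal$, so one of them, say $C_{j_k}$, contains both $\gamma(s_k)$ and a point $\gamma(s)$ with $s>s_k$. Let $s_{k+1}\in\,]s_k,1[$ be the {\em last} time at which $\gamma$ lies in $C_{j_k}$; it exists since the cell is compact and $\gamma$ is divergent.

The indices $j_k$ are pairwise distinct, because after time $s_k$ the arc visits $C_{j_k}$ but none of $C_{j_0},\ldots,C_{j_{k-1}}$. Adding up \eqref{eq:step}, we get
\[
\varphi(\gamma(s_k))-\varphi(\gamma(0))\leq\sum_{i=0}^{k-1}\Big(\|\gamma(s_{i+1})-\gamma(s_i)\|+2^{-j_i}\Big)\leq\ell(\gamma)+1.
\]
On the other hand, $\gamma(s_k)\in C_{j_k}$ and each compact set $\{\varphi\leq c\}$ meets only finitely many cells, so $\varphi(\gamma(s_k))\to+\infty$. Therefore $\ell(\gamma)=+\infty$, which is (ii).
\end{proof}

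\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Theorem \ref{th:function} with $h(z)=z_1$, with $K\subset\Bcal$ a closed ball, and with $\varepsilon$ smaller than its radius. The resulting function $f$ is nonconstant by (i). Hence $f(\Bcal)$ is open and, by Sard's theorem, contains a regular value $c$ of $f$. Let $\Mcal$ be a connected component of $f^{-1}(c)$. It is a smooth complex curve, closed in $\Bcal$, and noncompact by the maximum principle. A divergent arc in $\Mcal$ is divergent in $\Bcal$ and $f$ is constant on it, so it has infinite length by (ii). The inclusion $\Mcal\hookrightarrow\Bcal$ is the required embedding.
\end{proof}

\section{Slicing a convex domain}\label{sec:slicing}

To prove Lemma \ref{lem:slicing} we cover $\Bcal$ by small caps and list them in order of increasing level. Their mutual position plays no role.

\subsection{Caps}
For each $p\in\Bcal$, use the continuity of $\nabla\varphi$ to choose $r_p\in\,]0,1[$ such that
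\begin{equation}\label{eq:osc}
\|\nabla\varphi(x)-\nabla\varphi(y)\|\leq1\quad\text{for all $x,y\in\Bcal$ within distance $2r_p$ of $p$.}
\end{equation}
Define the {\em level} $c_p$ and the real affine function $\lambda_p$ by
\[
c_p:=\varphi(p)-\tfrac12r_p^2,\qquad \lambda_p(z):=\langle\nabla\varphi(p),z-p\rangle+\tfrac12r_p^2.
\]
Inequality \eqref{eq:convex} reads $\varphi(z)\geq c_p+\lambda_p(z)+\|z-p\|^2$. Hence
\begin{equation}\label{eq:cap}
\|z-p\|^2\leq\varphi(z)-c_p\quad\text{for all $z\in\Bcal$ with $\lambda_p(z)\geq0$.}
\end{equation}
The {\em cap} at $p$ is the open neighborhood of $p$ given by
\[
U_p:=\{z\in\Bcal\colon\lambda_p(z)>0,\ \varphi(z)<c_p+r_p^2\}.
\]

\subsection{Proof of Lemma \ref{lem:slicing}}
For each integer $k\geq0$, cover the compact set $\{k\leq\varphi\leq k+1\}$ by the caps at finitely many of its points; these points have $c_p>k-1$. Only finitely many of all the selected points have level below any given bound. There are infinitely many of them in total, since $\varphi$ is bounded on each cap but not on $\Bcal$. So we can list them as $p_1,p_2,\ldots$ in such a way that, abbreviating the subscript $p_j$ to $j$,
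\[
c_1\leq c_2\leq\cdots,\qquad c_j\to+\infty,\qquad\text{and}\qquad\bigcup_{j\in\NN}U_j=\Bcal.
\]

By \eqref{eq:cap}, $\lambda_j<0$ on $\{\varphi<c_j\}$, and (a) follows. For any $z\in\Bcal$, the set of indices $j$ with $\lambda_j(z)\geq0$ is thus finite, and it is nonempty because $z$ lies in one of the caps. If $j$ is its largest element, then $z\in C_j$. So the cells cover $\Bcal$.

Now fix $j$, let $z$ be any point of $C_j$, and choose $i$ with $z\in U_i$. Since $\lambda_i(z)>0$, the definition of $C_j$ forces $i\leq j$, and so $c_i\leq c_j$. Applying \eqref{eq:cap} at both $p_i$ and $p_j$, we find
\begin{equation}\label{eq:key}
\max\big\{\|z-p_i\|^2,\,\|z-p_j\|^2\big\}\leq\varphi(z)-c_i<r_i^2.
\end{equation}
In particular $\varphi(z)<c_j+1$. Thus $C_j$ is a closed subset of the compact set $\{\varphi\leq c_j+1\}$, which completes (b). Moreover, \eqref{eq:key} places both $z$ and $p_j$ within distance $2r_i$ of $p_i$, so \eqref{eq:osc} gives
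\[
\|\nabla(\varphi-\lambda_j)(z)\|=\|\nabla\varphi(z)-\nabla\varphi(p_j)\|\leq1.
\]
This holds at every point $z$ of the convex set $C_j$. Integrating along the segment from $x$ to $y$ yields (c). \qed

\smallskip
The proof of Theorem \ref{th:main} is now complete.

\section{Approximation by complete embedded curves}\label{sec:approx}

In this section we deduce from Theorem \ref{th:function} the more precise result of \cite{AL}.

A {\em bordered domain} in an open Riemann surface $\Ncal$ is a smoothly bounded domain $\Rcal\Subset\Ncal$. A map on $\overline\Rcal$ is called holomorphic if it is so in a neighborhood of $\overline\Rcal$. We write $\|\cdot\|_{1,\overline\Rcal}$ for the $\Ccal^1$ norm on $\overline\Rcal$, derivatives being taken with respect to any fixed nowhere-vanishing holomorphic $1$-form on $\Ncal$.

\begin{thm}\label{th:approx}
Let $\Bcal\subset\CC^2$ be a convex domain and $\Dcal\Subset\Bcal$ a strictly convex domain with $\Ccal^2$ frontier. Let $\Rcal\Subset\Ncal$ be a bordered domain and $X\colon\overline\Rcal\to\CC^2$ a holomorphic embedding with $X(\Fr\Rcal)\subset\Fr\Dcal$.

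Then, given $\varepsilon>0$ and a compact set $K\subset\Dcal$, there are an open Riemann surface $\Mcal$ and a complete proper holomorphic embedding $Y\colon\Mcal\to\Bcal$ such that:
\begin{enumerate}[\rm (A)]
\item $\Mcal$ contains a neighborhood of $\overline\Rcal$ in $\Ncal$.
\item $\|Y-X\|_{1,\overline\Rcal}<\varepsilon$.
\item $Y(\Mcal\setminus\Rcal)\cap K=\emptyset$.
\end{enumerate}
\end{thm}

Taking $K=\{z\in\Dcal\colon\dist(z,\Fr\Dcal)\geq\varepsilon\}$ gives \cite[Theorem 3.1]{AL}. The proof perturbs a defining function of the given curve and views the new zero set as a graph, as in \cite[Sec.\ 4.3]{AL}; here this is done only once. We use three classical facts, none of which was needed above (see \cite[Chapters II, V, and VII]{Ho}).
\begin{enumerate}[\rm (F1)]
\item A closed smooth complex curve, connected or not, in a convex domain of $\CC^2$ is the zero set of a holomorphic function $g$ on that domain with $dg\neq0$ along the curve.
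\item A holomorphic function on a convex domain is a locally uniform limit of polynomials.
\item If two holomorphic functions $g_1,g_2$ on an open Riemann surface have no common zero, then $v_1g_1+v_2g_2=1$ for some holomorphic functions $v_1,v_2$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th:approx}]
We first extend $X(\Rcal)$ a little beyond $\Dcal$. Assume that $0\in\Dcal$ and let $\rho$ be the Minkowski functional of $\Dcal$. The function $u:=\rho\circ X$ is subharmonic, is of class $\Ccal^2$ near $\Fr\Rcal$, and equals $1$ on $\Fr\Rcal$. It is not constant on $\Rcal$, since by the maximum principle a strictly convex hypersurface contains no complex curve. Hence $u<1$ on $\Rcal$ and, by Hopf's lemma, $u$ has positive outer normal derivative along $\Fr\Rcal$. So there is a domain $\Rcal'$, with $\Rcal\Subset\Rcal'\Subset\Ncal$, such that $X$ is a holomorphic embedding on $\overline{\Rcal'}$ and $u>1$ on $\overline{\Rcal'}\setminus\overline\Rcal$. For small $\delta>0$, the convex domain $\Dcal':=\{\rho<1+\delta\}$ is relatively compact in $\Bcal$ and misses $X(\Fr\Rcal')$. Put $S:=\{P\in\Rcal'\colon u(P)<1+\delta\}$. Then $\Sigma:=X(S)$ is a closed smooth complex curve in $\Dcal'$, and
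\begin{equation}\label{eq:Sigma}
\Sigma\cap\Dcal=X(\Rcal).
\end{equation}

Let $g\colon\Dcal'\to\CC$ define $\Sigma$ as in (F1). By (F2) and Theorem \ref{th:function}, there are holomorphic functions $F_\nu\colon\Bcal\to\CC$, $\nu\in\NN$, which satisfy Theorem \ref{th:function}-(ii) and converge to $g$ locally uniformly in $\Dcal'$. Subtracting constants that tend to $0$, we may assume by Sard's theorem that $0$ is a regular value of every $F_\nu$.

Next we parametrize $F_\nu^{-1}(0)$ near $X(\overline\Rcal)$. By (F3), applied on each component of $S$, there is a holomorphic map $V\colon S\to\CC^2$ with $dg_{X(P)}(V(P))=1$ for all $P\in S$. In particular, $V$ is transverse to $\Sigma$. Fix a domain $W$ with $\Rcal\Subset W\Subset S$. For small $r>0$, the map
\[
\Phi(P,t):=X(P)+tV(P)
\]
sends a neighborhood of $Q:=\overline W\times\{t\in\CC\colon|t|\leq r\}$ biholomorphically onto an open subset of $\Dcal'$, and $|g(\Phi(P,t))-t|\leq|t|/2$ on $Q$. The numbers $\eta_\nu:=\max_{\Phi(Q)}|F_\nu-g|$ tend to $0$. Once $\eta_\nu<r/2$, Rouch\'e's theorem shows that for each $P\in W$ the function $F_\nu(\Phi(P,\cdot))$ has exactly one zero $\tau_\nu(P)$ in $\{|t|<r\}$, and that this zero is simple. Thus $\tau_\nu$ is holomorphic on $W$, and $|\tau_\nu|\leq2|g(\Phi(\cdot,\tau_\nu))|\leq2\eta_\nu$. The maps
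\[
Y_\nu:=\Phi(\cdot,\tau_\nu)=X+\tau_\nu V\colon W\to F_\nu^{-1}(0)
\]
are therefore holomorphic embeddings, and $\|Y_\nu-X\|_{1,\overline\Rcal}\to0$ by the Cauchy estimates.

By \eqref{eq:Sigma}, $g$ has no zeros on the compact set $K\setminus\Phi(\Rcal\times\{|t|<r\})$. For large $\nu$ the same holds for $F_\nu$, and then
\begin{equation}\label{eq:K}
F_\nu^{-1}(0)\cap K\subset Y_\nu(\Rcal).
\end{equation}

Fix $\nu$ so large that \eqref{eq:K} holds and $\|Y_\nu-X\|_{1,\overline\Rcal}<\varepsilon$. Let $\Mcal$ be the component of $F_\nu^{-1}(0)$ containing $Y_\nu(W)$, and let $Y\colon\Mcal\to\Bcal$ be the inclusion. As in the proof of Theorem \ref{th:main}, $Y$ is a complete proper holomorphic embedding of an open Riemann surface. Identifying $W$ with the open subset $Y_\nu(W)$ of $\Mcal$ gives (A) and (B), and \eqref{eq:K} gives (C).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A.\ Alarc\'on, {\em Complete complex hypersurfaces in the ball come in foliations}, J.\ Differential Geom.\ {\bf 121} (2022), 1--29.

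\bibitem{Survey} A.\ Alarc\'on, {\em The Yang problem for complete bounded complex submanifolds: a survey}, in: Cutting-edge mathematics, Springer, Cham, 2024, 1--25.

\bibitem{AGL} A.\ Alarc\'on, J.\ Globevnik, and F.\ J.\ L\'opez, {\em A construction of complete complex hypersurfaces in the ball with control on the topology}, J.\ Reine Angew.\ Math.\ {\bf 751} (2019), 289--308.

\bibitem{AL} A.\ Alarc\'on and F.\ J.\ L\'opez, {\em Complete bounded embedded complex curves in $\CC^2$}, J.\ Eur.\ Math.\ Soc.\ {\bf 18} (2016), 1675--1705.

\bibitem{CK1} S.\ Charpentier and \L.\ Kosi\'nski, {\em Construction of labyrinths in pseudoconvex domains}, arXiv:1907.02803.

\bibitem{CK2} S.\ Charpentier and \L.\ Kosi\'nski, {\em Wild boundary behaviour of holomorphic functions in domains of $\CC^N$}, arXiv:1907.05455.

\bibitem{DG} R.\ Deville and M.\ Garc\'ia-Bravo, {\em Normal tilings of a Banach space and its ball}, arXiv:2001.04372.

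\bibitem{G1} J.\ Globevnik, {\em A complete complex hypersurface in the ball of $\CC^N$}, Ann.\ of Math.\ (2) {\bf 182} (2015), 1067--1091.

\bibitem{G2} J.\ Globevnik, {\em Holomorphic functions unbounded on curves of finite length}, Math.\ Ann.\ {\bf 364} (2016), 1343--1359.

\bibitem{GS} J.\ Globevnik and E.\ L.\ Stout, {\em Holomorphic functions with highly noncontinuous boundary behavior}, J.\ Analyse Math.\ {\bf 41} (1982), 211--216.

\bibitem{Ho} L.\ H\"ormander, {\em An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{Jones} P.\ W.\ Jones, {\em A complete bounded complex submanifold of $\CC^3$}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 76} (1979), 305--306.

\bibitem{Yang} P.\ Yang, {\em Curvature of complex submanifolds of $\CC^n$}, in: Several complex variables, Proc.\ Sympos.\ Pure Math.\ {\bf 30}, Part 2, Amer.\ Math.\ Soc., Providence, 1977, 135--137.

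\end{thebibliography}

\end{document}
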